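\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for a 2-D stochastic wave equation]{A short proof of local well-posedness for a 2-D stochastic wave equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brze\'zniak and Rana proved that a stochastic nonlinear wave equation in a smooth bounded planar domain has a unique local maximal solution, and gave an explosion criterion for it. We give a short proof of their theorem under slightly weaker assumptions. The inhomogeneous and stochastic Strichartz estimates follow from the homogeneous one by a single use of the finite dimensional It\^o formula. One contraction then yields existence, uniqueness, maximality and the explosion criterion.
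\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the stochastic nonlinear wave equation
\begin{equation}\label{eq-main}
u_{tt}+Au+F(u)=G(u)\dot W,\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
on a smooth bounded domain $\cO\subset\mathbb{R}^2$. Here $-A$ is the Dirichlet or the Neumann Laplacian, $W$ is a cylindrical Wiener process, and the initial data have finite energy. Stochastic wave equations with critical power nonlinearities were studied by Ondrej\'at \cite{Ondrejat}. In the plane all powers are subcritical, and the critical growth is exponential. The deterministic equation with such growth was solved by Ibrahim, Majdoub and Masmoudi \cite{IMM} on $\mathbb{R}^2$ and by Ibrahim and Jrad \cite{IJ} on bounded domains.

Motivated by these works, Brze\'zniak and Rana \cite{BR} considered maps $F$ and $G$ which are defined only in the unit ball of the energy space and whose Lipschitz constants grow like a power of a stronger norm. Their main result, \cite[Theorem 7.1]{BR}, gives a unique local maximal solution of \eqref{eq-main} and describes how it can cease to exist. Our aim is to prove this result, restated as Theorem \ref{thm-main}, by a much shorter argument. We take no lemma from \cite{BR}. The only deep input is the spectral cluster estimate of Smith and Sogge \cite{SS}, which is also the starting point there.

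The proof in \cite{BR} follows the scheme of de Bouard and Debussche \cite{dBD} and Brze\'zniak and Millet \cite{BM}; see \cite{Hornung,GWW} for streamlined versions for Schr\"odinger equations. In that scheme the stochastic convolution is estimated as an It\^o integral with values in a Banach space of functions of space and time. The nonlinearity is multiplied by a cut-off, the truncated equation is solved on short intervals, and the pieces are joined. A further argument gives uniqueness. The paper \cite{BR} also uses a stochastic Fubini theorem, a Lipschitz extension theorem, an approximation of the initial data and a stochastic Gronwall lemma. We replace these steps by three observations.

\begin{enumerate}
\item The Strichartz integral of a free wave over the \emph{remaining} time interval is a Lyapunov function. It\^o's formula for this function gives the estimates for the drift and the noise together. No stochastic integration in Banach spaces is needed.
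\item A cut-off placed \emph{inside} $F$ and $G$ is a Lipschitz map of path space which enforces the energy constraint and the Strichartz bound at once. The Lipschitz estimate for the truncated coefficients is then just H\"older's inequality.
\item With the forcing term as the unknown and an exponential weight in time, the fixed point map is a contraction on the whole time interval. Its Picard iterates do not change a given local solution, so uniqueness needs no further estimate.
\end{enumerate}

Several ingredients have earlier sources. The reduction to integer frequencies in Section \ref{sec-det} is due to Burq, Lebeau and Planchon \cite{BLP}, and is also used in \cite{BP,IJ,BR}. It\^o's formula for powers of a norm is a classical route to maximal inequalities, see \cite{BPe,NV}, and our Lyapunov function is an $L^p$ analogue of the observability Gramian of control theory \cite{TW}. We have not seen it used for stochastic Strichartz estimates. Cut-offs depending on the past of the solution go back to \cite{dBD}. Truncations of the unknown itself occur for Schr\"odinger equations in \cite{CM} and, pointwise in time, in \cite{SvW}. Exponential weights are due to Bielecki \cite{Bielecki}.

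Section \ref{sec-notation} fixes the notation. Sections \ref{sec-det} and \ref{sec-stoch} contain the deterministic and the stochastic Strichartz estimates. In Section \ref{sec-prelim} we state the assumptions and define solutions. The truncated problem is solved in Section \ref{sec-approx}, and the main theorem is stated and proved in Section \ref{sec-main}.

\section{Notation and conventions}\label{sec-notation}

\subsection{Function spaces}
Let $H=L^2(\cO)$, and let $(e_j)$ be an orthonormal basis of $H$ with $Ae_j=\lambda_j^2e_j$, $\lambda_j\ge0$. The functions $e_j$ are smooth up to the boundary. We write $P_N$ for the orthogonal projection onto $V_N=\operatorname{span}\{e_1,\dots,e_N\}$, and put
\[
H_A=D(A^{1/2}),\qquad \|u\|_{H_A}^2=\sum_j(1+\lambda_j^2)|\langle u,e_j\rangle|^2,\qquad \cH=H_A\times H .
\]
The wave group $S(t)$, $t\in\mathbb{R}$, is a $C_0$-group on $\cH$. Its first component is
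\[
L(t)(a,b)=\cos(t\sqrt A)\,a+\frac{\sin(t\sqrt A)}{\sqrt A}\,b .
\]

Throughout, the exponents $(p,q,r)$ satisfy
\begin{equation}\label{eq-pqr}
2\le q\le p<\infty,\qquad r=\frac12-\frac1p+\rho,\qquad
\rho=\begin{cases}\frac13-\frac2{3q},& q\le 8,\\[2pt] \frac12-\frac2q,& q\ge8.\end{cases}
\end{equation}
This is the range considered in \cite{BR}, and $0\le r<1$. Let $A_q$ be the realization of $A$ in $L^q(\cO)$, and put
\[
E=D\big(A_q^{(1-r)/2}\big),\qquad \|u\|_E=\|Ju\|_{L^q},\qquad J=(1+A_q)^{(1-r)/2}.
\]
This norm is equivalent to the graph norm \cite[Section 3.1]{Haase}, and $Je_j=(1+\lambda_j^2)^{(1-r)/2}e_j$. The space $E$ is isometric to $L^q(\cO)$ and embeds continuously in $H$.

We set $\|u\|_E=\infty$ for $u\in H\setminus E$. Closed balls of $E$ are weakly compact, hence closed in $H$. So $\|\cdot\|_E$ is lower semicontinuous on $H$, and, as $E$ is separable, Borel subsets of $E$ are Borel in $H$. Measurability in $E$ therefore follows from measurability in $H$.

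For $u:[0,T]\to H_A$ we write
\[
\|u\|_{X_T}=\sup_{t\le T}\|u(t)\|_{H_A},\qquad
\|u\|_{Y_T}=\Big(\int_0^T\|u(t)\|_E^p\,dt\Big)^{1/p},\qquad
\|u\|_{Z_T}=\|u\|_{X_T}+\|u\|_{Y_T}.
\]
The space $Z_T$ consists of all $u\in C([0,T];H_A)$ with $\|u\|_{Y_T}<\infty$. Such a function lies in $E$ at almost every time. Lower semicontinuity and Fatou's lemma give
\begin{equation}\label{eq-fatou}
\|u\|_{Y_T}\le\liminf_{N\to\infty}\|P_Nu\|_{Y_T}.
\end{equation}

\subsection{Stochastic analysis}
We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, and a cylindrical Wiener process $W$ on a separable Hilbert space $K$ with orthonormal basis $(k_i)$. Let $\HS$ be the space of Hilbert--Schmidt operators from $K$ to $H$, which is the space $\gamma(K,H)$ of \cite{BR}. For a pair $h=(f,g)$ of functions of time with values in $H$ and $\HS$, put
\[
\|h\|_{[a,b]}=\|f\|_{L^1(a,b;H)}+\|g\|_{L^2(a,b;\HS)},\qquad \|h\|_t=\|h\|_{[0,t]} .
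\]
A \emph{forcing} is a progressively measurable pair $h$ with $\|h\|_t<\infty$ a.s.\ for all $t$. Equalities between forcings are understood $dt\otimes\mathbb P$-almost everywhere. A forcing defines the continuous adapted processes
\[
m_h(t)=\int_0^tS(-s)(0,f(s))\,ds+\int_0^tS(-s)(0,g(s))\,dW(s),\qquad \cI h(t)=L(t)m_h(t),
\]
with values in $\cH$ and $H_A$. By the group law, $\cI h$ is the continuous version of
\[
\int_0^t\frac{\sin((t-s)\sqrt A)}{\sqrt A}f(s)\,ds+\int_0^t\frac{\sin((t-s)\sqrt A)}{\sqrt A}g(s)\,dW(s).
\]
We use two standard properties of the It\^o integral in a Hilbert space \cite[Chapter 4]{DPZ}. The first is Burkholder's inequality, which gives
\begin{equation}\label{eq-bdg}
\EE\sup_{t\le T}\|m_h(t)\|_{\cH}^p\le C_T\,\EE\|h\|_T^p .
\end{equation}
The second is that $m_h(t\wedge\sigma)=m_{\one_{[0,\sigma)}h}(t)$ for every stopping time $\sigma$. Hence
\begin{equation}\label{eq-local}
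h=h'\text{ on }[0,\sigma)\quad\Longrightarrow\quad \cI h=\cI h'\text{ on }[0,\sigma],\ \text{a.s.}
\end{equation}
Constants are deterministic and may change from line to line.

\section{Deterministic Strichartz estimate}\label{sec-det}

For $k=0,1,2,\dots$ let $\Pi_k$ be the orthogonal projection onto the span of those $e_j$ for which $k\le\lambda_j<k+1$. The following result is quoted from \cite[Section 1]{SS}. The case $k=0$ is trivial, since $\Pi_0$ has finite rank.

\begin{theorem}[Smith--Sogge]\label{thm-ss}
For either boundary condition, and with $\rho$ as in \eqref{eq-pqr},
\[
\|\Pi_ku\|_{L^q}\le C(1+k)^{\rho}\|u\|_H,\qquad u\in H,\ k\ge0 .
\]
\end{theorem}

\begin{theorem}\label{thm-det}
For all $T>0$ and $y\in\cH$ we have $\|L(\cdot)y\|_{Y_T}\le C_T\|y\|_{\cH}$.
\end{theorem}

\begin{proof}
By \eqref{eq-fatou} we may assume that $y\in V_N\times V_N$. Put $\alpha=\frac12-\frac1p$ and $B=\sum_kk\Pi_k$. Let $a$ belong to the complexification of $V_N$, and let $a_k=J\Pi_ka$. Theorem \ref{thm-ss} gives
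\[
\|a_k\|_{L^q}\le C(1+k)^{\rho}\|a_k\|_H\le C(1+k)^{\rho-r}\|\Pi_ka\|_{H_A}=C(1+k)^{-\alpha}\|\Pi_ka\|_{H_A}.
\]
We apply in turn Minkowski's inequality ($p\ge q$), the Sobolev embedding $H^\alpha\subset L^p$ on the circle, and the triangle inequality in $L^{q/2}$:
\begin{align*}
\|e^{itB}a\|_{Y_T}^2&\le\Big\|\sum_ke^{ikt}a_k(x)\Big\|_{L^q_xL^p_t}^2
\le C_T\Big\|\sum_k(1+k)^{2\alpha}|a_k|^2\Big\|_{L^{q/2}}\\
&\le C_T\sum_k(1+k)^{2\alpha}\|a_k\|_{L^q}^2\le C_T\|a\|_{H_A}^2 .
\end{align*}
The operator $Q=\sqrt A-B$ commutes with $B$ and has norm at most $1$ on $H_A$. Expanding $e^{itQ}$ in a power series, we obtain
\begin{equation}\label{eq-half}
\|e^{it\sqrt A}a\|_{Y_T}\le\sum_{l\ge0}\frac{T^l}{l!}\,\|e^{itB}Q^la\|_{Y_T}\le C_Te^T\|a\|_{H_A}.
\end{equation}
Finally, for real $y=(a,b)$,
\[
L(t)y=\operatorname{Re}\Big[e^{it\sqrt A}\big(a-iA^{-1/2}(b-\Pi_0b)\big)\Big]+\frac{\sin(t\sqrt A)}{\sqrt A}\,\Pi_0b .
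\]
The first term is estimated by \eqref{eq-half}. The second lies in the finite dimensional range of $\Pi_0$ and has $H$-norm at most $t\|b\|_H$.
\end{proof}

\section{Stochastic Strichartz estimate}\label{sec-stoch}

\begin{theorem}\label{thm-stoch}
For every forcing $h$ and all $0\le t\le T$,
\[
\EE\|\cI h\|_{Z_t}^p\le C_T\,\EE\|h\|_t^p .
\]
\end{theorem}

\begin{proof}
Replacing $h$ by $\one_{[0,t)}h$, we may assume that $t=T$. We may also assume that the right hand side is finite. The $X_T$-norm is controlled by \eqref{eq-bdg}. For the $Y_T$-norm, note that $P_N\cI h=\cI P_Nh$ and $\|P_Nh\|_T\le\|h\|_T$. By \eqref{eq-fatou} and Fatou's lemma it suffices to treat $h=P_Nh$, with constants independent of $N$. Then $m=m_h$ is a continuous semimartingale in the finite dimensional space $V_N\times V_N$.

Let $\phi(v)=\|v\|_E^p$ for $v\in V_N$. For $v\ne0$ and $w\in V_N$, with $\xi=Jv$ and $\eta=Jw$,
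\begin{align*}
\phi'(v)w&=p\|v\|_E^{p-q}\int_\cO|\xi|^{q-2}\xi\eta,\\
\phi''(v)(w,w)&=p(q-1)\|v\|_E^{p-q}\int_\cO|\xi|^{q-2}\eta^2+p(p-q)\|v\|_E^{p-2q}\Big(\int_\cO|\xi|^{q-2}\xi\eta\Big)^2 .
\end{align*}
By H\"older's inequality,
\[
|\phi'(v)w|\le p\|v\|_E^{p-1}\|w\|_E,\qquad |\phi''(v)(w,w)|\le p(p-1)\|v\|_E^{p-2}\|w\|_E^2 .
\]
These bounds show that $\phi$ is $C^2$ also at the origin if $p>2$. If $p=2$, then $q=2$ and $\phi$ is quadratic. Hence the function
\[
\Phi(t,y)=\int_t^T\|L(s)y\|_E^p\,ds,\qquad t\in[0,T],\ y\in V_N\times V_N,
\]
is of class $C^{1,2}$. H\"older's inequality in $s$ and Theorem \ref{thm-det} give
\begin{equation}\label{eq-Phi}
|\Phi_y(t,y)z|\le C_T\|y\|_\cH^{p-1}\|z\|_\cH,\qquad
|\Phi_{yy}(t,y)(z,z)|\le C_T\|y\|_\cH^{p-2}\|z\|_\cH^2 .
\end{equation}

Now $\Phi(0,m(0))=\Phi(T,m(T))=0$ and $\Phi_t(t,m(t))=-\|\cI h(t)\|_E^p$. Put $\tilde f(t)=S(-t)(0,f(t))$ and $\tilde g(t)=S(-t)(0,g(t))$. It\^o's formula for $\Phi(t,m(t))$ reads
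\[
\|\cI h\|_{Y_T}^p=\int_0^T\Phi_y\tilde f\,dt+\frac12\sum_i\int_0^T\Phi_{yy}(\tilde gk_i,\tilde gk_i)\,dt+\int_0^T\Phi_y\tilde g\,dW,
\]
where the derivatives are taken at $(t,m(t))$. Let $m^*=\sup_{t\le T}\|m(t)\|_\cH$. By \eqref{eq-Phi}, the square root of the quadratic variation of the last integral is at most $C_T(m^*)^{p-1}\|h\|_T$. This is integrable by \eqref{eq-bdg}, so that integral has mean zero. Therefore, by \eqref{eq-Phi}, H\"older's inequality and \eqref{eq-bdg},
\[
\EE\|\cI h\|_{Y_T}^p\le C_T\,\EE\big[(m^*)^{p-1}\|h\|_T+(m^*)^{p-2}\|h\|_T^2\big]\le C_T\,\EE\|h\|_T^p .\qedhere
\]
\end{proof}

\section{Local well-posedness: preliminaries}\label{sec-prelim}

\subsection{Assumptions}
Let $U=\{u\in H_A\cap E:\|u\|_{H_A}<1\}$, and let $F:U\to H$ and $G:U\to\HS$. We assume that for every $M\in(0,1)$ there are constants
\[
C_M>0,\qquad 0\le\gamma_F<p,\qquad 0\le\gamma_G<p/2,
\]
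such that all $u,v\in U$ with $\|u\|_{H_A},\|v\|_{H_A}\le M$ satisfy
\begin{align}
\|F(u)-F(v)\|_H&\le C_M(1+\|u\|_E+\|v\|_E)^{\gamma_F}\|u-v\|_{H_A},\tag{A.1}\label{A1}\\
\|G(u)-G(v)\|_{\HS}&\le C_M(1+\|u\|_E+\|v\|_E)^{\gamma_G}\|u-v\|_{H_A}.\tag{A.2}\label{A2}
\end{align}

\begin{remark}
In \cite[Theorem 7.1]{BR} it is assumed in addition that $F(0)=0$, that $G(0)=0$, and that $\gamma_F=\gamma_G<p/2$ does not depend on $M$. We do not need these restrictions. Checking \eqref{A1} and \eqref{A2}, with admissible exponents, for a particular nonlinearity is a separate problem. It is not part of that theorem and we do not discuss it.
\end{remark}

Put $\cN(u)=(-F(u),G(u))$ on $U$ and $\cN(u)=0$ on $H_A\setminus U$. The map $\cN$ is Borel on $H_A$, because it is continuous on each of the closed sets $\{\|u\|_{H_A}\le1-\frac1k,\ \|u\|_E\le k\}$, whose union is $U$. For $n\ge1$ let $M_n=\frac n{n+1}$.

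\begin{lemma}\label{lem-holder}
For each $n$ there are $C,\kappa>0$ with the following property. If $u,v:[0,n]\to H_A$ are measurable, with $X_n$-norms at most $M_n$ and $Y_n$-norms at most $2n$, then $\|\cN(u)\|_n\le C$ and
\[
\|\cN(u)-\cN(v)\|_{[a,b]}\le C(b-a)^\kappa\|u-v\|_{X_b},\qquad 0\le a\le b\le n .
\]
\end{lemma}

\begin{proof}
Take $\gamma_F,\gamma_G$ corresponding to $M=M_n$. The weight $w=1+\|u\|_E+\|v\|_E$ has norm at most $5n$ in $L^p(0,n)$. By H\"older's inequality,
\[
\|w^{\gamma_F}\|_{L^1(a,b)}\le C(b-a)^{1-\gamma_F/p},\qquad
\|w^{\gamma_G}\|_{L^2(a,b)}\le C(b-a)^{1/2-\gamma_G/p}.
\]
Both exponents are positive. Let $\kappa$ be the smaller one. The second assertion follows from \eqref{A1} and \eqref{A2}, and the first follows by taking $v=0$.
\end{proof}

\subsection{Local mild solutions}
From now on $(u_0,u_1)$ is an $\mathcal F_0$-measurable $\cH$-valued random variable with
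\begin{equation}\label{eq-data}
\|u_0\|_{H_A}<1\quad\text{a.s.}
\end{equation}
No moments are assumed. The free wave $u_*(t)=L(t)(u_0,u_1)$ is adapted, and its paths lie in every $Z_T$ by Theorem \ref{thm-det}.

\begin{definition}\label{def-sol}
\textbf{A.} Let $\sigma$ be a finite stopping time. A process $v$ is a \emph{solution on $[0,\sigma]$} if $v(\cdot\wedge\sigma)$ is adapted and, almost surely, $v\in Z_\sigma$, $\|v\|_{X_\sigma}<1$ and
\begin{equation}\label{eq-mild}
v=u_*+\cI\big(\one_{[0,\sigma)}\cN(v)\big)\quad\text{on }[0,\sigma].
\end{equation}

\textbf{B.} An \emph{announcing sequence} of a stopping time $\tau$ is a nondecreasing sequence of stopping times $\tau_k\to\tau$ with $\tau_k<\tau$ on $\{\tau>0\}$. A \emph{local mild solution} $(u,\tau)$ of \eqref{eq-main} is a process $u$ on $[0,\tau)$ such that, for some announcing sequence of $\tau$ and all $k$ and $t$, the process $u$ is a solution on $[0,\tau_k]$ and $\EE\|u\|_{Z_{t\wedge\tau_k}}^p<\infty$. On $\{\tau=0\}$ we put $u(0)=u_0$.

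\textbf{C.} A local mild solution $(u,\tau)$ is \emph{unique} if every local mild solution $(v,\sigma)$ agrees with it on $[0,\sigma\wedge\tau)$ a.s. It is \emph{maximal} if it has no extension to a local mild solution $(v,\sigma)$ with $\sigma\ge\tau$ a.s.\ and $\mathbb P(\sigma>\tau)>0$.
\end{definition}

The pair $\one_{[0,\sigma)}\cN(v)$ in \eqref{eq-mild} is a forcing, by Lemma \ref{lem-holder} applied to each path of $\one_{[0,\sigma)}v$ with $n$ large. Parts B and C are the definitions of \cite[Section 5]{BR}. There \eqref{eq-mild} is written at the times $t\wedge\tau_k$, which is equivalent by continuity. The sign given to $F$ is immaterial, since \eqref{A1} does not depend on it.

\section{The approximation problem}\label{sec-approx}

Fix $n\ge1$. In this section constants may depend on $n$. For $u\in Z_n$ and $t\in[0,n]$ define
\[
|u|_{n,t}=\max\Big\{\frac{\|u\|_{X_t}}{M_n},\frac{\|u\|_{Y_t}}{n}\Big\},\qquad
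(Ru)(t)=\theta(|u|_{n,t})\,u(t),\qquad \theta(x)=\min\{1,(2-x)^+\}.
\]
The quantity $|u|_{n,t}$ is a seminorm in $u$, and it is continuous and nondecreasing in $t$. The value $(Ru)(t)$ depends only on the restriction of $u$ to $[0,t]$, and it equals $u(t)$ if $|u|_{n,t}\le1$.

\begin{lemma}\label{lem-R}
For $u,v\in Z_n$ and $t\le n$,
\[
\|Ru\|_{X_n}\le M_n,\qquad \|Ru\|_{Y_n}\le2n,\qquad \|Ru-Rv\|_{X_t}\le3\|u-v\|_{Z_t}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $x\theta(x)\le1$. The second holds because $\theta\le1$ and $Ru$ vanishes as soon as $|u|_{n,t}\ge2$. For the third, fix $s\le t$ and put $a=|u|_{n,s}$, $b=|v|_{n,s}$. By symmetry let $b\le a$. If $b\ge2$, then $Ru(s)=Rv(s)=0$. Otherwise $\|v(s)\|_{H_A}\le2M_n$, and since $\theta$ is $1$-Lipschitz,
\[
\|Ru(s)-Rv(s)\|_{H_A}\le\|u(s)-v(s)\|_{H_A}+2M_n|a-b|\le3M_n|u-v|_{n,s}\le3\|u-v\|_{Z_t}.\qedhere
\]
\end{proof}

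We solve \eqref{eq-main} with $\cN(u)$ replaced by $\cN(Ru)$, taking the forcing as the unknown. Let $\MM$ be the Banach space of forcings on $[0,n]$ with $\EE\|h\|_n^p<\infty$. For $\mu>0$ it has the equivalent norm
\[
\|h\|_{\MM,\mu}=\sup_{t\le n}e^{-\mu t}\big(\EE\|h\|_t^p\big)^{1/p}.
\]
If $h\in\MM$, then $u_*+\cI h$ has paths in $Z_n$ by Theorem \ref{thm-stoch}, and we may put
\[
\Gamma h=\cN\big(R(u_*+\cI h)\big).
\]

\begin{proposition}\label{prop-contraction}
For $\mu$ large enough, $\Gamma$ is a strict contraction of $(\MM,\|\cdot\|_{\MM,\mu})$.
\end{proposition}

\begin{proof}
The process $R(u_*+\cI h)$ is continuous and adapted, so $\Gamma h$ is progressively measurable. By Lemmas \ref{lem-R} and \ref{lem-holder}, $\|\Gamma h\|_n\le C$ a.s. Hence $\Gamma$ maps $\MM$ into itself.

Let $h,h'\in\MM$. Put $d(t)=\|\cI(h-h')\|_{Z_t}$ for $t\ge0$ and $d(t)=0$ for $t<0$. By Theorem \ref{thm-stoch},
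\[
\|d(t)\|_{L^p(\Omega)}\le Ce^{\mu t}\|h-h'\|_{\MM,\mu},\qquad t\le n .
\]
Given $\delta>0$, split $[0,t]$ at $(t-\delta)^+$ and apply the same two lemmas to each part. As $d(0)=0$, this gives
\[
\|\Gamma h-\Gamma h'\|_t\le C\big(d(t-\delta)+\delta^\kappa d(t)\big)\quad\text{a.s.}
\]
Consequently
\[
\|\Gamma h-\Gamma h'\|_{\MM,\mu}\le C\big(e^{-\mu\delta}+\delta^\kappa\big)\|h-h'\|_{\MM,\mu},
\]
with $C$ independent of $\delta$ and $\mu$. Choose first $\delta$ small and then $\mu$ large.
\end{proof}

Let $h_n$ be the fixed point of $\Gamma$, and put
\[
u^n=u_*+\cI h_n,\qquad \tau_n=n\wedge\inf\{t\le n:|u^n|_{n,t}\ge1\},
\]
where $\inf\emptyset=\infty$. Since $|u^n|_{n,t}$ is continuous and adapted, $\tau_n$ is a stopping time. Moreover, $\tau_n>0$ if and only if $\|u_0\|_{H_A}<M_n$, and in that case
\begin{equation}\label{eq-bounds}
\|u^n\|_{X_{\tau_n}}\le M_n,\qquad \|u^n\|_{Y_{\tau_n}}\le n .
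\end{equation}

\begin{proposition}\label{prop-compare}
\textup{(i)} The process $u^n$ is a solution on $[0,\tau_n]$, and $\|u^n\|_{Z_{\tau_n}}\le n+1$.

\textup{(ii)} If $v$ is a solution on $[0,\sigma]$, then $v=u^n$ on $[0,\sigma\wedge\tau_n]$ a.s.
\end{proposition}

\begin{proof}
(i) On $[0,\tau_n)$ we have $Ru^n=u^n$, so $h_n=\Gamma h_n=\cN(u^n)$ there. Thus \eqref{eq-mild} follows from \eqref{eq-local}. The bounds on $u^n$ follow from \eqref{eq-bounds} if $\tau_n>0$, and from \eqref{eq-data} if $\tau_n=0$.

(ii) Put
\[
\sigma'=\sigma\wedge n\wedge\inf\{t\le\sigma:|v|_{n,t}\ge1\},\qquad h=\one_{[0,\sigma')}\cN(v).
\]
Lemma \ref{lem-holder}, applied to $\one_{[0,\sigma')}v$, shows that $h\in\MM$. Suppose that $h'\in\MM$ agrees with $h$ on $[0,\sigma')$. Then \eqref{eq-local} and \eqref{eq-mild} give
\begin{equation}\label{eq-same}
u_*+\cI h'=v\quad\text{on }[0,\sigma'].
\end{equation}
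Since $|v|_{n,t}<1$ for $t<\sigma'$, it follows that $\Gamma h'=\cN(v)=h$ on $[0,\sigma')$. By induction, all the iterates $\Gamma^jh$ agree with $h$ on $[0,\sigma')$, and so does their limit $h_n$. Taking $h'=h_n$ in \eqref{eq-same}, we get $u^n=v$ on $[0,\sigma']$.

It remains to see that $\sigma\wedge\tau_n\le\sigma'$. This is clear if $\sigma'=\sigma\wedge n$. Otherwise $|u^n|_{n,\sigma'}=|v|_{n,\sigma'}\ge1$, so $\tau_n\le\sigma'$.
\end{proof}

\section{The main result}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $-A$ be the Dirichlet or the Neumann Laplacian on a smooth bounded domain $\cO\subset\mathbb{R}^2$. Assume that $(p,q,r)$ satisfies \eqref{eq-pqr} and that $F$ and $G$ satisfy \eqref{A1} and \eqref{A2}. Let $(u_0,u_1)$ be an $\mathcal F_0$-measurable $H_A\times H$-valued random variable with $\|u_0\|_{H_A}<1$ a.s. Then \eqref{eq-main} has a local mild solution $(u,\tau)$, with $\tau>0$ a.s., which has the following properties.
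\begin{enumerate}
\item[(i)] Almost surely on $\{\tau<\infty\}$,
\[
\lim_{t\nearrow\tau}\|u\|_{Z_t}<\infty\quad\Longrightarrow\quad\limsup_{t\nearrow\tau}\|u(t)\|_{H_A}=1 .
\]
\item[(ii)] Every local mild solution $(v,\sigma)$ satisfies $\sigma\le\tau$ and $v=u$ on $[0,\sigma)$, almost surely. In particular, $(u,\tau)$ is unique and maximal, and it is the only maximal solution.
\end{enumerate}
\end{theorem}

\begin{proof}
We discard a null set once and for all, and then argue pathwise.

\smallskip
\emph{Existence.} By Proposition \ref{prop-compare}, $u^n=u^{n+1}$ on $[0,\tau_n\wedge\tau_{n+1}]$. Suppose that $\tau_n>0$, and let $t=\tau_n\wedge\tau_{n+1}$. Then $t<n+1$, and $|u^{n+1}|_{n+1,t}<1$ by \eqref{eq-bounds}. So $t\ne\tau_{n+1}$, that is, $\tau_n<\tau_{n+1}$. Also $\tau_n>0$ for all large $n$, because $\|u_0\|_{H_A}<1$. Hence $(\tau_n)$ is nondecreasing and eventually strictly increasing. It is therefore an announcing sequence of the stopping time $\tau=\lim_n\tau_n>0$.

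Define $u=u^n$ on $[0,\tau_n]$. These definitions are consistent, and $(u,\tau)$ is a local mild solution by Proposition \ref{prop-compare}(i).

\smallskip
\emph{Explosion.} Suppose that $\tau<\infty$ and $\lim_{t\nearrow\tau}\|u\|_{Z_t}<\infty$. For large $n$ we have $\tau_n<n$, so $|u|_{n,\tau_n}\ge1$. For large $n$ we also have $\|u\|_{Y_{\tau_n}}<n$, and therefore $\|u\|_{X_{\tau_n}}\ge M_n$. Thus $\sup_{t<\tau}\|u(t)\|_{H_A}=1$. The supremum over each $[0,\tau_n]$ is less than $1$, so (i) follows.

\smallskip
\emph{Uniqueness and maximality.} Let $(v,\sigma)$ be a local mild solution with announcing sequence $(\sigma_k)$. By Proposition \ref{prop-compare}(ii), $v=u$ on $[0,\sigma_k\wedge\tau_n]$ for all $k$ and $n$, hence on $[0,\sigma\wedge\tau)$. If $\tau<\sigma$, then $\tau<\infty$ and $\tau\le\sigma_k$ for some $k$. In that case
\[
\sup_{t<\tau}\|u\|_{Z_t}\le\|v\|_{Z_{\sigma_k}}<\infty,\qquad
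\sup_{t<\tau}\|u(t)\|_{H_A}\le\|v\|_{X_{\sigma_k}}<1,
\]
which contradicts (i). Hence $\sigma\le\tau$ almost surely, and (ii) is proved.
\end{proof}

\end{document}
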